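\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{Reflected Diffusions with Measurable Coefficients in a Wedge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the submartingale problem for an obliquely reflected diffusion in a planar wedge. The diffusion matrix is uniformly elliptic and merely measurable, the drift may be singular at the vertex, and the directions of reflection need not converge there. We prove uniqueness whenever the drift is $o(|z|^{-1}\log\log|z|^{-1})$, and show that $o$ cannot be replaced by $O$. For drifts that are $O(|z|^{-1})$, we give an integral test which is necessary and sufficient for existence. Next, we derive from the test the exact form that the Varadhan--Williams condition $\alpha<2$ takes for measurable diffusion matrices with a given ellipticity ratio. For coefficients that converge at the vertex the threshold remains $\alpha=2$, but a solution may exist at the threshold itself.
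\end{abstract}

\section{Introduction}

This paper concerns a diffusion $Z$ confined to the wedge $S=\{r\ge0,\ 0\le\theta\le\xi\}$, where $0<\xi<2\pi$. Inside the wedge, $Z$ has diffusion matrix $a(z)$ and drift $b(z)$. On the sides it is reflected obliquely, and at the vertex it spends no time. We ask for which data such a process exists, and whether its law is unique.

One approach is to solve a stochastic differential equation with reflection. For Lipschitz coefficients this has been done under geometric conditions by Dupuis and Ishii \cite{DI} and, through the extended Skorokhod map, by Ramanan \cite{Ram}. Costantini and Kurtz \cite{CK1,CK2} obtained optimal conditions for planar semimartingale reflecting diffusions with Lipschitz coefficients. For constant reflection angles $\theta_1,\theta_2$ and $a(0)=\Id$, their condition amounts to $\alpha<1$, where
\[
\alpha=\frac{\theta_1+\theta_2}{\xi}.
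\]

The submartingale problem reaches beyond the semimartingale regime. Varadhan and Williams \cite{VW} proved that for standard Brownian motion it has a solution exactly when $\alpha<2$, and that the solution is unique. Brownian motion with variable reflection was studied by Rogers \cite{Rog} and DeBlassie \cite{DeB}, and in cones by Kwon and Williams \cite{KW} and Kwon \cite{Kwon}. Lakner, Liu and Reed \cite{LLR} showed that the condition $\alpha<2$ is unchanged by a constant drift. Their proof uses Girsanov's theorem, which cannot alter the diffusion matrix and does not in general apply to a drift of order $1/|z|$. We are not aware of a result that covers $1<\alpha<2$ with a general variable diffusion matrix, even a smooth one.

Here we treat all measurable, uniformly elliptic diffusion matrices, together with singular drifts and variable reflection. Uniqueness turns out to require no relation between the angles and the wedge, and existence is decided by an integral test. When the angles are constant, the drift is bounded, and the eigenvalues of $a$ have ratio at most $(1+k)/(1-k)$, the test shows that the problem is well posed for every such $a$ if and only if
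\[
\theta_1+\theta_2+\arcsin(k\sin\theta_1)+\arcsin(k\sin\theta_2)<2\xi .
\]
The existence, uniqueness and nonexistence theorems of \cite{LLR} are contained in the case $k=0$.

Several of our tools have a history. Away from the vertex we reduce the problem to Krylov's planar uniqueness theorem \cite{Kry} by unfolding; see \cite{Pro,IK} for related constructions. Uniqueness at a singular point was deduced from a ratio limit theorem in \cite{BP,KW,CK1}. We follow that plan, but obtain the ratio limit from a Harnack inequality, in the manner of \cite{GS}, so that no limiting Brownian motion at the vertex is needed. Our proof of the Harnack inequality is a probabilistic form of the planar argument of Serrin \cite{Ser}. The integral test is an analogue of Feller's entrance test in one dimension. The functions of Section \ref{sec:explicit} are oblique counterparts of the homogeneous solutions of Pucci's equations that Leoni \cite{Leo} computed for Dirichlet conditions.

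Section \ref{sec:main} states the results. Section \ref{sec:absorbed} constructs the process up to its first visit to the vertex. Uniqueness is the subject of Section \ref{sec:unique} and existence that of Section \ref{sec:exist}. The explicit criteria are derived in Section \ref{sec:explicit}, and a change of coordinates is deferred to the Appendix.

\section{Main Results}\label{sec:main}

Let $Z$ be the coordinate process on $C_S=C(\R_+,S)$, with natural filtration $(\calM_t)$ and terminal $\sigma$-algebra $\calM$. Put $S_*=S\setminus\{0\}$. The sides $\partial S_1=\{r>0,\theta=0\}$ and $\partial S_2=\{r>0,\theta=\xi\}$ have inward unit normals $n_1$ and $n_2$. For $r>0$, let $\Gamma_r=\{z\in S:|z|=r\}$, let $z_r$ be the midpoint of this arc, and let $T_r$ be its hitting time. The hitting time of the vertex is $\tau_0$.

The reflection angle at $z\in\partial S_i$ is $\vartheta(z)\in(-\pi/2,\pi/2)$, with positive angles pointing toward the vertex. We write
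\[
v(z)=n_i-\tan\vartheta(z)\,\frac z{|z|},\qquad Df=v\cdot\nabla f,\qquad Lf=\tfrac12\tr(a\nabla^2f)+b\cdot\nabla f .
\]
The following assumptions are in force throughout, for some $\Lambda\ge1$.
\begin{itemize}
\item[(A1)] $a$ is Borel and symmetric, and $\Lambda^{-1}\Id\le a\le\Lambda\,\Id$.
\item[(A2)] $b$ is Borel and bounded on compact subsets of $S_*$, and $|b(z)|\le\Lambda|z|$ for $|z|\ge1$.
\item[(A3)] $\vartheta$ is locally Lipschitz on $\partial S_1\cup\partial S_2$, and $|\tan\vartheta|\le\Lambda$.
\end{itemize}
The Lipschitz constants in (A3) may grow arbitrarily fast near the vertex. The singularity of the drift is measured by
\[
\beta(r)=\sup\{|z|\,|b(z)|:r\le|z|\le1\}.
\]

\subsection{The Submartingale Problem}

\begin{defn}[Submartingale Problem]\label{def}
A probability measure $\PP$ on $(C_S,\calM)$ is a solution from $z\in S$ if:
\begin{itemize}
\item[1.] $\PP(Z(0)=z)=1$;
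\item[2.] $f(Z(t))-\int_0^tLf(Z(s))\,ds$ is a local submartingale for every $f\in C_b^2(S)$ that is constant near the vertex and satisfies $Df\ge0$ on both sides;
\item[3.] $\E\int_0^\infty\one_{\{Z(t)=0\}}\,dt=0$.
\end{itemize}
The problem is \emph{well posed} if there is exactly one solution from each $z\in S$.
\end{defn}

If $b$ is bounded, the process in condition 2 is bounded on bounded time intervals, so the definition agrees with those of \cite{VW,LLR}.

\begin{thm}\label{thm:unique}
If $\beta(r)=o(\log\log(1/r))$ as $r\to0$, then there is at most one solution from each $z\in S$.
\end{thm}

\begin{thm}\label{thm:nonunique}
For every $\xi$, with $a=\Id$ and $\vartheta=0$, there is a drift with $\beta(r)=O(\log\log(1/r))$ for which there are two distinct solutions from the vertex.
\end{thm}

By Theorem \ref{thm:absorbed} below, the process absorbed at the vertex always exists and has a unique law $\Q^z$. Define the escape probability
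\[
q(r)=\Q^{z_r}(T_1<T_{r/e}),\qquad 0<r<1 .
\]
It depends only on the data in $\{r/e<|z|<1\}$.

We also recall the extended Skorokhod problem (ESP) of \cite{Ram}. Let $d(z)$ be $\{0\}$ in the interior of $S$, the ray spanned by $v(z)$ on the sides, and $\R^2$ at the vertex. A pair of continuous paths $(Z,Y)$, with $Z\in C_S$ and $Y(0)=0$, solves the ESP for $X$ if $Z=X+Y$ and, for all $s<t$, the increment $Y(t)-Y(s)$ lies in the closed convex cone generated by $\bigcup_{u\in(s,t]}d(Z(u))$.

\begin{thm}\label{thm:exist}
Suppose that $\beta$ is bounded. There is a solution from the vertex if and only if
\begin{equation}\label{test}
\int_0^{1/e}\frac{r\,dr}{q(r)}<\infty .
\end{equation}
In that case the problem is well posed, and its solutions $\{\PP^z,z\in S\}$ have the following properties.
\begin{itemize}
\item[1.] They form a strong Markov family, and $\PP^{z_n}\Rightarrow\PP^z$ whenever $z_n\to z$.
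\item[2.] If $b$ is bounded near the vertex, then under each $\PP^z$ there is a standard Brownian motion $W$ such that $(Z,Z-X)$ almost surely solves the ESP for
\[
X(t)=z+\int_0^tb(Z(s))\,ds+\int_0^ta^{1/2}(Z(s))\,dW(s).
\]
\end{itemize}
\end{thm}

The process makes about $1/q(r)$ visits to the scale $r$ before it reaches $\Gamma_1$, and each visit lasts about $r^2$. This is the origin of \eqref{test}.

\subsection{Explicit Criteria}

Fix $\theta_1,\theta_2\in(-\pi/2,\pi/2)$. For $0\le k<1$, let $\mathcal E_k$ be the class of matrix fields that satisfy (A1) for some $\Lambda$ and whose two eigenvalues have ratio at most $(1+k)/(1-k)$ at every point. Set
\[
\alpha_\pm=\alpha\pm\frac{\arcsin(k\sin\theta_1)+\arcsin(k\sin\theta_2)}{\xi}.
\]

\begin{thm}\label{thm:pucci}
Let $\vartheta=\theta_i$ on $\partial S_i$, and fix a drift $b$ that is bounded near the vertex.
\begin{itemize}
\item[1.] The problem is well posed for every $a\in\mathcal E_k$ if and only if $\alpha_+<2$.
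\item[2.] The problem is well posed for some $a\in\mathcal E_k$ if and only if $\alpha_-<2$.
\end{itemize}
\end{thm}

For example, in the quadrant with $\theta_1=\theta_2=\pi/3$, the first condition says that the bound on the eigenvalue ratio is less than $2+\sqrt3$.

\begin{rmk}
The maps $t\mapsto t\pm\arcsin(k\sin t)$ are odd and strictly increasing on $(-\pi/2,\pi/2)$, so $\alpha_\pm$ have the sign of $\alpha$. Also $\alpha_++\alpha_-=2\alpha$, and $\alpha_+\to2\alpha$ as $k\to1$. Hence the problem is well posed for \emph{all} measurable uniformly elliptic $a$ if and only if $\alpha\le1$.
\end{rmk}

Next we consider data that converge at the vertex. After a linear change of variables, the limit of $a$ is the identity. Let
\[
\omega(r)=\sup_{0<|z|\le r}\big(\|a(z)-\Id\|+|z|\,|b(z)|\big)+\max_{i=1,2}\ \sup_{z\in\partial S_i,\,|z|\le r}|\vartheta(z)-\theta_i| .
\]

\begin{thm}\label{thm:cont}
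Suppose that $\omega(r)\to0$ as $r\to0$.
\begin{itemize}
\item[1.] If $\alpha<2$, the problem is well posed.
\item[2.] If $\alpha>2$, or if $\alpha=2$ and $\omega(r)=o(1/\log(1/r))$, there is no solution from the vertex.
\item[3.] If $\alpha=2$, there is a continuous $a$ with $\omega(r)=O(1/\log(1/r))$ for which the problem with $b=0$ and constant angles $\theta_1,\theta_2$ is well posed.
\end{itemize}
\end{thm}

\subsection{The Absorbed Process}

\begin{thm}\label{thm:absorbed}
For each $z\in S$ there is a unique measure $\Q^z$ that satisfies conditions 1 and 2 of Definition \ref{def} and under which $Z(t)=0$ for all $t\ge\tau_0$. The family $\{\Q^z\}$ is Borel and strong Markov. For a given $\vartheta$, the law of $Z$ up to its exit from an annulus $\{\rho<|y|<R\}$ depends only on the values of $a$ and $b$ in that annulus.
\end{thm}

\begin{rmk}
We prove the test \eqref{test} only for bounded $\beta$. We do not treat cusps or degenerate diffusion matrices, which are allowed to some extent in \cite{CK2}. Uniqueness always means uniqueness in law; pathwise uniqueness can fail even for Brownian motion \cite{BB}.
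\end{rmk}

\section{Proof of Theorem \ref{thm:absorbed}}\label{sec:absorbed}

Filtrations are augmented in the usual way, and $c,C$ denote positive constants that may change from line to line. We often use the coordinates $(x,\theta)$, where $x=\log r$. With $\tilde\nabla=(\partial_x,\partial_\theta)$,
\begin{equation}\label{polar}
r^2Lf=\tfrac12\tr(\tilde a\,\tilde\nabla^2f)+\tilde b\cdot\tilde\nabla f,\qquad rDf=\pm\partial_\theta f-\tan\vartheta\,\partial_xf .
\end{equation}
Here $\tilde a$ is the matrix $a$ in the polar frame, $|\tilde b|\le r|b|+C\Lambda$, and the sign is $+$ on $\partial S_1$ and $-$ on $\partial S_2$. Fix a smooth function $\psi(\theta)$ with $|\psi|\le1/8$, $\psi'(0)\ge2\Lambda$ and $\psi'(\xi)\le-2\Lambda$. On both sides,
\begin{equation}\label{psi}
rD\psi\ge2\Lambda,\qquad |rDx|\le\Lambda .
\end{equation}
Let $\mathcal C$ be the class of functions on $S_*$ that have a locally Lipschitz gradient and are $C^2$ in the interior of $S$. The first lemma is a version of the local time construction in \cite{SV71}; see also \cite{KR}.

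\begin{lem}\label{lem:ito}
Suppose that $\PP$ satisfies condition 1, and satisfies condition 2 for test functions in $C_c^2(S_*)$. Then $Z$ spends zero time on the sides. There are a continuous martingale $M$ with $d\langle M\rangle=\one_{\{Z\ne0\}}a(Z)\,dt$ and a nonnegative atomless random measure $d\ell$, carried by $\{t:Z(t)\in\partial S_1\cup\partial S_2\}$, such that
\begin{equation}\label{ito}
df(Z)=\nabla f(Z)\cdot dM+Lf(Z)\,dt+Df(Z)\,d\ell
\end{equation}
for all $f\in\mathcal C$ that are constant near the vertex. In particular, condition 2 holds in full.
\end{lem}

\begin{proof}
Let $p=r\theta(\xi-\theta)/\xi$, so that $D(\chi p)=\chi$ on the sides for every smooth $\chi$. Any $f\in C_c^2(S_*)$ is the difference of two test functions, $f+C\chi p$ and $C\chi p$, where $\chi\ge0$ is a cutoff equal to 1 on the support of $f$. The Doob--Meyer decomposition therefore gives
\[
df(Z)-Lf(Z)\,dt=dM^f+dA^f,
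\]
with $M^f$ a continuous martingale and $A^f$ continuous and of finite variation, both linear in $f$. If $f$ vanishes on an open set $O$, both terms vanish on the open time set $\{Z\in O\}$. Thus $dM^f$ and $dA^f$ are defined on $\{Z\ne0\}$ for every $f\in C^2(S_*)$.

Let $O\subset S_*$ be relatively open. We claim that if $Df\ge0$ on $O\cap\partial S$, then $dA^f\ge0$ on $\{Z\in O\}$. Given a compact $K\subset O$, choose a cutoff $\chi\ge0$ supported in $O$ and equal to 1 near $K$. Choose a second cutoff $\chi'\ge0$ that is 1 on the support of $\nabla\chi$ and 0 near $K$. For large $C$, the function $\chi f+C\chi'p$ is a test function that equals $f$ near $K$. This proves the claim.

Put $d\ell=dA^p\ge0$. The claim applied to $\pm f$ shows that $dA^f$ is carried by the times at which $Z$ is on a side. If $c_1\le Df\le c_2$ on $O\cap\partial S$, the claim also gives $c_1\,d\ell\le dA^f\le c_2\,d\ell$ on $\{Z\in O\}$. Since $Df$ is continuous, $dA^f=Df(Z)\,d\ell$.

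Comparing the decomposition for $fg$ with the product rule gives $d\langle M^f,M^g\rangle=\nabla f\cdot a\nabla g\,(Z)\,dt$. Let $M_j$ be the $L^2$ limit of $\int\one_{\{1/n<|Z|<n\}}\,dM^{f}$, where $f$ is the $j$th coordinate function. For every $f\in C_c^2(S_*)$, the martingale $M^f-\int\nabla f(Z)\cdot dM$ has zero quadratic variation. This proves \eqref{ito} for such $f$. As $|\nabla p|=1$ on the sides, the occupation time formula for $(\chi p)(Z)$ shows that no time is spent there.

A function in $\mathcal C$ extends locally across the sides with Lipschitz gradient. Its mollifications converge in $C^1$, and their second derivatives converge boundedly at interior points. Hence \eqref{ito} extends to compactly supported $f\in\mathcal C$, and then by stopping to the stated class.
\end{proof}

We shall also use \eqref{ito} for arbitrary $f\in\mathcal C$ while $Z$ stays in a compact subset of $S_*$.

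Conditioning preserves the problem. If $\PP$ satisfies conditions 1 and 2 and $\sigma$ is a stopping time, then on $\{\sigma<\infty\}$ almost every regular conditional law of $Z(\sigma+\cdot)$, given the past at $\sigma$, satisfies these conditions from $Z(\sigma)$. It also satisfies condition 3 if $\PP$ does. This is the usual argument \cite[Section 6.2]{SV}, because by Lemma \ref{lem:ito} it is enough to check a countable family of test functions that is $C^2$-dense among those supported in each compact annulus. In particular, uniqueness implies the strong Markov property.

The next lemma is proved in the Appendix.

\begin{lem}\label{lem:flat}
There is a homeomorphism $\Psi$ of $S$ onto the half-plane $\{u\in\R^2:u_2\ge0\}$, depending only on $\vartheta$, with the following properties. It fixes the origin. Away from the origin, $\Psi$ and $\Psi^{-1}$ have locally Lipschitz derivatives, and they are smooth in the interior. On the sides, $D\Psi$ is a positive multiple of $(0,1)$.
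\end{lem}

We use the following theorem of Krylov; see \cite{Kry}, \cite[Exercise 7.3.4]{SV} and \cite[Chapter 2]{KryBook}.

\begin{thm}[Krylov]\label{thm:krylov}
Let $\hat a$ and $\hat b$ be bounded, Borel, time-independent coefficients on $\R^2$, with $\hat a$ uniformly positive definite. The associated martingale problem has a unique solution $\hat U$ from each point, and its law is Borel in that point. If $\tau$ is the exit time from a bounded domain, then $\E\int_0^\tau|g(\hat U)|\,dt\le C\|g\|_{L^2}$, where $C$ depends only on the domain and on the bounds and ellipticity of the coefficients.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:absorbed}]
We may assume $z\ne0$. Define an operator $\hat L$ on the open upper half-plane by $(\hat LF)\circ\Psi=L(F\circ\Psi)$. Extend it to the lower half-plane so that it commutes with the reflection $u_2\mapsto-u_2$, and let it be $\frac12\Delta$ on the axis. Its coefficients are bounded and uniformly elliptic on compact subsets of $\R^2\setminus\{0\}$. By Theorem \ref{thm:krylov} and localization \cite[Section 10.1]{SV}, there is an $\hat L$-diffusion $\hat U$ started at $\Psi(z)$, unique in law up to the time $\zeta$ at which it leaves all such compact sets. It spends no time on the axis.

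\emph{Existence.} For $t<\zeta$ put $Z=\Psi^{-1}(\hat U_1,|\hat U_2|)$. Apply Tanaka's formula to $|\hat U_2|$, and then It\^o's formula to $f\circ\Psi^{-1}$, mollifying as above. This shows that $f(Z)-\int Lf(Z)\,dt$ is a local submartingale on $[0,\zeta)$ whenever $f\in\mathcal C$ and $Df\ge0$.

Let $F$ be smooth and convex, zero on $(-\infty,0]$, positive on $(0,\infty)$, and linear on $[1,\infty)$. By \eqref{polar}, \eqref{psi} and (A2), the functions $V_m=F(x-\psi+m)$ satisfy
\begin{equation}\label{Vm}
DV_m\le0,\qquad LV_m\le C_m,\qquad m\ge0 .
\end{equation}
By supermartingale convergence, each $V_m(Z(t))$ has a finite limit as $t\uparrow\zeta$ on $\{\zeta<\infty\}$. On this event the path is thus bounded, so $\liminf_{t\uparrow\zeta}|Z(t)|=0$ and all the limits vanish. Hence $Z(t)\to0$. Set $Z=0$ after $\zeta$. Condition 2 holds for test functions in $C_c^2(S_*)$ by bounded convergence, and so in full by Lemma \ref{lem:ito}.

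\emph{Uniqueness.} Let $\PP$ satisfy conditions 1 and 2, and put $U=\Psi(Z)$. Give the excursions of $U_2$ from zero independent fair signs, with the sign $+1$ for an excursion in progress at time 0. Let $\epsilon(t)$ be the sign at time $t$, with $\epsilon(t)=0$ if $U_2(t)=0$. Put $\hat U=(U_1,\epsilon U_2)$, and let $(\mathcal G_t)$ be generated by $(Z,\epsilon)$. Given the whole path of $Z$, the law of the signs up to time $s$ depends only on the path up to time $s$. Hence $(\calM_t)$-martingales are $(\mathcal G_t)$-martingales.

For $F\in C_c^\infty(\R^2\setminus\{0\})$, consider $N=F(\hat U)-\int\hat LF(\hat U)\,dt$. If $F$ is even in $u_2$, then $D(F\circ\Psi)=0$, and $N=F(U)-\int\hat LF(U)\,dt$ is a martingale by \eqref{ito}. If $F$ is odd, then $N=\epsilon F(U)-\int\epsilon\hat LF(U)\,dt$. Let $d_s$ be the first zero of $U_2$ in $[s,\infty)$. Averaging over the signs of the later excursions gives
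\[
\E[N(t)-N(s)\mid\calM\vee\mathcal G_s]=\epsilon(s)\Big(F(U(t\wedge d_s))-F(U(s))-\int_s^{t\wedge d_s}\hat LF(U(u))\,du\Big).
\]
The measure $d\ell$ does not charge $[s,d_s)$, so the right-hand side has conditional mean zero given $\mathcal G_s$. Every $F$ is the sum of an even and an odd function. Thus $\hat U$ solves the martingale problem for $\hat L$, and its law up to the exit from a relatively compact open subset of $\R^2\setminus\{0\}$ is determined by the coefficients in that set. This proves uniqueness and the last assertion. The strong Markov property follows by conditioning.
\end{proof}

We record a bound for later use. Let $K\subset O\subset S$, with $K$ compact and $O$ bounded and relatively open, and suppose that $0\in K$ or $0\notin\overline O$. Let $\sigma_1<\sigma_1'<\sigma_2<\cdots$ be the successive entrance times into $K$ and exit times from $O$. Choose $f=F\circ\Psi$, with $F$ smooth and even in $u_2$, such that $f=1$ near $K$ and $f=0$ off $O$. Since $Df=0$, formula \eqref{ito} gives $\E e^{-\sigma_j}=\E\int_{\sigma_j}^{\sigma_j'}e^{-t}(f-Lf)(Z)\,dt$. Therefore, under conditions 1 and 2,
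\begin{equation}\label{cycles}
\sum_j\E e^{-\sigma_j}\le\|f-Lf\|_\infty .
\end{equation}

\begin{lem}\label{lem:compact}
Let $y_n\to y$ in $S$ and $\varepsilon_n\to0$. Suppose that $\PP_n$ satisfies conditions 1 and 2 from $y_n$, for a drift that satisfies (A2) and equals $b$ on $\{|z|\ge\varepsilon_n\}$. Then $(\PP_n)$ is tight, and every limit point satisfies conditions 1 and 2 from $y$ for the drift $b$.
\end{lem}

\begin{proof}
By \eqref{Vm}, the laws of $\sup_{t\le T}|Z(t)|$ are tight. Consider the functions $f=F\circ\Psi$, where $F$ is smooth, even in $u_2$, and constant near $0$ and near infinity. For large $n$, \eqref{ito} writes $f(Z)$ as a martingale with bounded quadratic variation density plus a Lipschitz process, with bounds independent of $n$. So the laws of $f(Z)$ are tight. By the Stone--Weierstrass theorem, such functions approximate the coordinates uniformly on compact sets. Hence $(\PP_n)$ is tight.

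Let $K\subset S_*$ be a compact annulus, and let $g\ge0$ be supported in $K$. Apply the estimate in Theorem \ref{thm:krylov} to the unfolded process on each interval $[\sigma_j,\sigma_j']$, and sum by means of \eqref{cycles}. For large $n$ this gives
\[
\E_n\int_0^\infty e^{-t}g(Z(t))\,dt\le C_K\|g\|_{L^2}.
\]
The bound passes to a limit point for continuous $g$, and hence for Borel $g$. For a test function $f\in C_c^2(S_*)$, we may therefore replace $Lf$ by a continuous $L^2$ approximation, with an error that is small uniformly in $n$ and in the limit. The submartingale inequality thus passes to the limit, and Lemma \ref{lem:ito} completes the proof.
\end{proof}

\section{Proof of Theorems \ref{thm:unique} and \ref{thm:nonunique}}\label{sec:unique}

In this section $\E^z$ denotes expectation under $\Q^z$. We write $x(t)=\log|Z(t)|$ and $J(t)=\int_0^t|Z(s)|^{-2}ds$.

\begin{lem}\label{lem:barrier}
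Let $z\in S_*$, $x_0=\log|z|$ and $1\le h\le h_0$. In each statement below, let $B$ be a bound for $|y|\,|b(y)|$ in the annulus to which $Z$ is confined before $\sigma$. There is a constant $C=C(\Lambda,\xi,h_0)$ such that the following hold with $p=e^{-C(1+B)}$.
\begin{itemize}
\item[(a)] For either sign, if $\sigma$ is the first time at which $x(t)$ equals $x_0\pm h$ or $x_0\mp1$, then $\E^z[e^{-J(\sigma)};x(\sigma)=x_0\pm h]\ge p$.
\item[(b)] For $i=1,2$, if $\sigma$ is the first time at which $Z(t)\in\partial S_i$ or $|x(t)-x_0|=1$, then $\E^z[e^{-J(\sigma)};|x(\sigma)-x_0|<1]\ge p$.
\item[(c)] If $\sigma$ is the first time at which $|x(t)-x_0|=h$, then $p\le\E^zJ(\sigma)\le1/p$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), let $g=\pm(x-x_0)+\psi$. For (b) with $i=2$, let $g=\psi_1(\theta)-(x-x_0)^2$, where $\psi_1'>0$, $\psi_1'(0)\ge2\Lambda$ and $|\psi_1|\le1/8$. The case $i=1$ is symmetric. In each case $|\tilde\nabla g|\ge c$, and $Dg\ge0$ on the part of the boundary that can be visited before $\sigma$. By \eqref{polar}, we have $r^2Le^{Ng}\ge e^{Ng}$ for $N=C(1+B)\ge1$. It follows from \eqref{ito} that $\E^zJ(\sigma)\le e^{CN}$. The same computation gives the upper bound in (c).

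It also follows that $e^{-J}e^{Ng(Z)}$ is a bounded submartingale up to $\sigma$. Initially $g\ge-1/8$. At time $\sigma$ we have $g\le h_0+1$ on the event in question, and $g\le-7/8$ on its complement. The expectations in (a) and (b) are therefore at least $e^{-N(h_0+1)}(e^{-N/8}-e^{-7N/8})$.

For the lower bound in (c) we may take $h=1$. The function $f=(x-x_0)^2-\psi$ satisfies $Df\le0$ and $r^2Lf\le C(1+B)$, and $f(Z(\sigma))-f(z)\ge3/4$. The bound follows from \eqref{ito}.
\end{proof}

\begin{lem}[Harnack inequality]\label{lem:harnack}
Let $\lambda\ge0$, $e^4r\le1$ and $\lambda e^8r^2\le1$, and put $\tau=T_{e^{-4}r}\wedge T_{e^4r}$. Suppose that $u\ge0$ is bounded and Borel, and that $u(z)=\E^z[e^{-\lambda\tau}u(Z(\tau))]$ for $e^{-4}r\le|z|\le e^4r$. Then
\[
\sup_{\Gamma_r}u\le H\inf_{\Gamma_r}u,\qquad H=\exp\{C(1+\beta(e^{-4}r))\},\quad C=C(\Lambda,\xi).
\]
\end{lem}

\begin{proof}
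Let $z,z'\in\Gamma_r$ with $u(z)>0$. Under $\Q^z$, the optional process $e^{-\lambda(t\wedge\tau)}u(Z(t\wedge\tau))$ agrees at every stopping time with the conditional expectation of its terminal value. By the optional section theorem, it is a right-continuous bounded martingale. With positive probability it never falls below $u(z)/2$, since otherwise optional stopping would give $u(z)\le u(z)/2$. Hence there is a continuous curve $\gamma$ in the annulus, running from $z$ to one of the two boundary arcs, on which $u\ge u(z)/2$.

Put $x_0=\log r$. Suppose that $\gamma$ ends on the outer arc; the other case is symmetric. Then a part of $\gamma$ crosses the rectangle $[x_0,x_0+4]\times[0,\xi]$ from left to right. Start $Z$ at $z'$ and require three steps. It reaches $x=x_0+2$ before $x=x_0-1$. It then hits $\partial S_1$ before $x$ has changed by 1. Finally it hits $\partial S_2$ before $x$ has changed by 1 again. During the third step $Z$ crosses the same rectangle from bottom to top, so it meets $\gamma$.

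Let $T_\gamma$ be the hitting time of $\gamma$. Since $\lambda t\le J(t)$ for $t\le\tau$, Lemma \ref{lem:barrier} and the strong Markov property give
\[
u(z')\ge\E^{z'}[e^{-\lambda T_\gamma}u(Z(T_\gamma));T_\gamma\le\tau]\ge\tfrac12p^3u(z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Fix $\lambda>0$. Let $g\ge0$ be bounded, Borel and zero near the vertex, and let $g_0=\one_{\{|z|\ge1\}}$. Define
\[
u(z)=\E^z\int_0^{\tau_0}e^{-\lambda t}g(Z(t))\,dt,
\]
and define $u_0$ from $g_0$ in the same way. Lemma \ref{lem:barrier} shows that $u_0$ is bounded away from zero on each arc $\Gamma_r$.

We first show that $u/u_0$ has a limit at the vertex. Put $r_j=e^{-4j}$, and let $m_j$ and $M_j$ be the infimum and supremum of $u/u_0$ on $\Gamma_{r_j}$. For large $j$ and $0<|z|\le r_j$, we have $u(z)=\E^z[e^{-\lambda T_{r_j}}u(Z(T_{r_j}));T_{r_j}<\infty]$, and likewise for $u_0$. Hence $m_ju_0\le u\le M_ju_0$ on this set, and the intervals $[m_j,M_j]$ are nested. Apply Lemma \ref{lem:harnack} on $\Gamma_{r_{j+1}}$, with constant $H_j$, to $u-m_ju_0$ and to $u_0$. This gives $m_{j+1}-m_j\ge H_j^{-2}(M_{j+1}-m_j)$, and so
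\[
M_{j+1}-m_{j+1}\le(1-H_j^{-2})(M_j-m_j).
\]
By hypothesis $\beta(r_{j+2})=o(\log j)$, so $H_j^{-2}\ge1/j$ for large $j$. Thus $m_j$ and $M_j$ have a common limit $\kappa(g)$, which is defined in terms of the absorbed process alone.

Now let $\PP$ be a solution from the vertex, and write $Rg=\E\int_0^\infty e^{-\lambda t}g(Z(t))\,dt$. Fix a large $j$. Let $\sigma_1$ be the first visit to $\Gamma_{r_j}$, let $\sigma_n'$ be the first visit to the vertex after $\sigma_n$, and let $\sigma_{n+1}$ be the next visit to $\Gamma_{r_j}$. By path continuity, $\sigma_n\to\infty$. The process $g(Z)$ vanishes outside the intervals $[\sigma_n,\sigma_n')$, and on each of them the conditional law of $Z$ is $\Q^{Z(\sigma_n)}$. Therefore
\[
Rg=\sum_n\E[e^{-\lambda\sigma_n}u(Z(\sigma_n));\sigma_n<\infty],
\]
and the same holds for $g_0$ and $u_0$. It follows that $m_jRg_0\le Rg\le M_jRg_0$, and hence that
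\[
Rg=\kappa(g)\,Rg_0 .
\]
Take $g=\one_{\{|z|\ge\delta\}}$ and let $\delta\to0$. By condition 3, the left-hand side tends to $1/\lambda$. This determines $Rg_0$, and hence $Rg$ for every $g$ as above. By condition 3 and monotone convergence, $Rg$ is determined for all bounded Borel $g$.

A solution from $z\ne0$ agrees with $\Q^z$ up to $\tau_0$. On $\{\tau_0<\infty\}$, its conditional law afterwards is a solution from the vertex. So its resolvent is determined as well. By uniqueness of Laplace transforms and path continuity, any two solutions from the same point have the same one-dimensional distributions. Since conditioning preserves the problem, induction gives equality of all finite-dimensional distributions, as in \cite[Theorem 6.2.3]{SV}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonunique}]
Let $r_0=e^{x_0}$ with $x_0\le-16$ sufficiently negative. Put $\gamma(x)=(9/\xi)\log|x|$ for $x<x_0$, and $\gamma(x)=0$ otherwise. Choose $b$ so that
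\[
r^2L=\tfrac12(\partial_x^2+\partial_\theta^2)+\partial_x+\gamma(x)\sgn(\theta-\xi/2)\,\partial_\theta .
\]
Then $\beta(r)=O(\log\log(1/r))$. Under $\Q^z$ with $z\ne0$, the radius $|Z|$ is a Bessel process of dimension 4.

On the sector $\{x\le x_0,\ 0\le\theta\le\xi/3\}$ let $V=|x|^{-3}\cosh(\gamma\theta)$, where $\gamma$ is extended by continuity to $x_0$. Then $V\le1$, $\partial_\theta V=0$ at $\theta=0$, and $V\ge1/2$ at $\theta=\xi/3$. Also $|\partial_xV|+|\partial_x^2V|\le CV/|x|$. For sufficiently negative $x_0$ we obtain
\[
r^2LV\le\gamma^2|x|^{-3}\big(\cosh(\gamma\theta)-\sinh(\gamma\theta)\big)\le x^{-2}\le r^2L(|x|^{-1}).
\]
So $V-|x|^{-1}$, evaluated along $Z$, is a bounded supermartingale until $Z$ reaches $\{\theta=\xi/3\}$ or $\Gamma_{r_0}$. From any $z\in\partial S_1$ with $|z|<r_0$, the probability of reaching $\{\theta=\xi/3\}$ first is therefore at most $2(|x_0|^{-3}+|x_0|^{-1})\le1/4$.

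Let $E$ be the closed set of paths for which $Z(t)\in\{\theta\le\xi/3\}\cup\{0\}$ whenever $\max_{s\le t}|Z(s)|<r_0$. Let $\PP$ be a limit point of $\Q^z$ as $z\to0$ along $\partial S_1$. By Lemma \ref{lem:compact}, $\PP$ satisfies conditions 1 and 2. Under $\PP$ the radius is a Bessel process of dimension 4 started at zero, so condition 3 holds too. Moreover $\PP(E)\ge3/4$.

The mirror image $\PP'$ of $\PP$ in the bisector is also a solution, and it gives mass at least $3/4$ to the mirror image $E'$ of $E$. The only path from the vertex in $E\cap E'$ is the constant path, which has probability zero. Hence $\PP\ne\PP'$.
\end{proof}

\section{Proof of Theorem \ref{thm:exist}}\label{sec:exist}

From now on $\beta$ is bounded. In the next two lemmas, the constants depend on the data only through $\Lambda$, $\xi$ and $\sup\beta$. We write $A\asymp B$ if $cB\le A\le CB$. By Lemma \ref{lem:barrier}, $q$ is bounded away from zero on compact subsets of $(0,1)$, so \eqref{test} concerns only small $r$.

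\begin{lem}\label{lem:compare}
Let $m\ge1$ and $r\le e^{-m-8}$. If $\rho\ge e^{-m}r$ and $e\rho\le|z|\le e^mr$, then $\Q^z(T_1<T_\rho)\asymp q(r)$, with constants that also depend on $m$.
\end{lem}

\begin{proof}
Put $\rho_0=e^{-m}r$, $\rho_1=e^mr$ and $R=e^4\rho_1$. For $\rho_0\le\rho\le\rho_1$, let $h_\rho(z)=\Q^z(T_1<T_\rho)$ and $s_\rho=\sup_{\Gamma_R}h_\rho$. Let $z$ be as in the statement. To reach $\Gamma_1$ from $z$ the process must cross $\Gamma_R$, and by Lemma \ref{lem:barrier}(a) it reaches $\Gamma_R$ before $\Gamma_\rho$ with probability at least $c$. Lemma \ref{lem:harnack} on $\Gamma_R$ then gives $h_\rho(z)\asymp s_\rho$.

Clearly $s_{\rho_1}\le s_\rho\le s_{\rho_0}$. From $\Gamma_{\rho_1}$, the process reaches $\Gamma_{\rho_0}$ before $\Gamma_R$ with probability at least $c$. Therefore
\[
s_{\rho_0}\le s_{\rho_1}+\sup_{\Gamma_{\rho_1}}h_{\rho_0}\le s_{\rho_1}+(1-c)s_{\rho_0}.
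\]
So all the numbers $s_\rho$ are comparable. Since $q(r)=h_{r/e}(z_r)$, the lemma follows.
\end{proof}

Set $I(\delta)=\int_0^\delta r\,dr/q(r)$ and $\delta_0=e^{-11}$.

\begin{lem}\label{lem:occupation}
Every solution $\PP$ satisfies
\begin{equation}\label{occ}
\E\int_0^\infty e^{-t}\one_{\{|Z(t)|<\delta/e\}}\,dt\le CI(\delta),\qquad\delta\le\delta_0 .
\end{equation}
If $\PP$ is a solution from the vertex, then $\E T_1\ge cI(\delta_0)$.
\end{lem}

\begin{proof}
Suppose first that the starting point has modulus at most 1. For $r\le\delta_0$, put
\[
K_r=\{r/e\le|y|\le er\},\qquad O_r=\{r/e^2<|y|<e^2r\}.
\]
Let $\sigma_n$ and $\sigma_n'$ be the successive entrance times into $K_r$ and exit times from $O_r$. By Lemma \ref{lem:barrier}(c), the conditional mean of $\sigma_n'-\sigma_n$ at time $\sigma_n$ is $\asymp r^2$.

On $\{\sigma_n<T_1\}$, the event $\{T_1<\sigma_{n+1}\}$ occurs exactly when $Z$ leaves $O_r$ through the outer arc and then reaches $\Gamma_1$ before $\Gamma_{er}$. By Lemmas \ref{lem:barrier}(a) and \ref{lem:compare}, its conditional probability at time $\sigma_n$ is $\asymp q(r)$. Thus the expected number of $n$ with $\sigma_n<T_1$ is at most $C/q(r)$. If $Z(0)=0$ and $T_1<\infty$ almost surely, then $\sigma_1<T_1$, and this expected number is at least $c/q(r)$. We obtain
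\[
\E\int_0^{T_1}\one_{K_r}(Z)\,dt\le\frac{Cr^2}{q(r)},\qquad\text{and in the latter case}\qquad\E\int_0^{T_1}\one_{O_r}(Z)\,dt\ge\frac{cr^2}{q(r)} .
\]

Integrate these inequalities against $dr/r$. The second gives $4\,\E T_1\ge cI(\delta_0)$, which is trivially true if $T_1$ can be infinite. The first, together with condition 3, gives $\E\int_0^{T_1}\one_{\{|Z|<\delta/e\}}\,dt\le CI(\delta)$. Apply this last bound after each of the entrance times in \eqref{cycles}, taking $K=\{|y|\le1/e\}$ and $O=\{|y|<1\}$. This yields \eqref{occ} for every starting point. The constant from \eqref{cycles} involves $\vartheta$ as well, but it involves the drift only in $\{1/e\le|y|\le1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
\emph{Necessity of \eqref{test}.} Let $\PP^0$ be a solution from the vertex. Define $\PP^z$ by running $\Q^z$ until $\tau_0$ and continuing with an independent copy of $\PP^0$. These measures are solutions, and they are Borel in $z$. By Theorem \ref{thm:unique} the problem is well posed, and so the family is strong Markov.

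For $|z|\le1$, let $w(z)$ be the $\PP^z$-expectation of $e^{-T_1}$. By Lemma \ref{lem:barrier}(a), $w>0$ on $S_*$ and $w\ge c$ on $\{e^{-4}\le|z|\le1\}$. By condition 3 the process leaves the vertex, so $w(0)>0$. For $r\le e^{-4}$, the strong Markov property and Lemma \ref{lem:harnack} give
\[
w(0)\le\sup_{\Gamma_r}w\le C\inf_{\Gamma_r}w .
\]
Thus $\inf_{|z|\le1}w(z)>0$. As $w(z)\le\PP^z(T_1\le t)+e^{-t}$, there is a $t$ with $\inf_{|z|\le1}\PP^z(T_1\le t)>0$. The Markov property then shows that $T_1$ has finite mean under $\PP^0$. Lemma \ref{lem:occupation} gives \eqref{test}.

\emph{Sufficiency of \eqref{test}.} For small $\varepsilon>0$, add to $b$ the outward drift $Nz|z|^{-2}\one_{\{0<|z|<\varepsilon\}}$. Mark the objects that belong to the new drift by a subscript $\varepsilon$. The function $V=e^{-x-\psi}$ has $DV\le0$, and $r^2L_\varepsilon V\le(C-N)V$ for $r<\varepsilon$. Fix $N\ge C$, independently of $\varepsilon$. Optional stopping gives
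\begin{equation}\label{outward}
\Q_\varepsilon^z(T_\rho<T_\varepsilon)\le e^{1/4}\rho/|z|,\qquad0<\rho<|z|\le\varepsilon .
\end{equation}
Letting $\rho\to0$ and using the strong Markov property, we see that the vertex is never reached from $z\ne0$. So $\Q_\varepsilon^z$ is a solution of the modified problem for $z\ne0$.

For $r\ge e\varepsilon$ we have $q_\varepsilon(r)=q(r)$. For $r\le\varepsilon$, taking $\rho=r/e$ in \eqref{outward} gives
\[
q_\varepsilon(r)\ge\tfrac12\inf_{z\in\Gamma_\varepsilon}\Q_\varepsilon^z(T_1<T_{\varepsilon/e}).
\]
Lemma \ref{lem:compare} applies to the modified drift, with constants independent of $\varepsilon$. It shows that $q_\varepsilon(r)\ge cq(s)$ for all $r\le e\varepsilon$ and $s\in[e\varepsilon,e^2\varepsilon]$. Consequently $I_\varepsilon(\delta)\le CI(\delta)$ whenever $e^2\varepsilon\le\delta\le\delta_0$.

By Lemma \ref{lem:compact}, the measures $\Q_\varepsilon^{z_\varepsilon}$ have a limit point $\PP^0$ as $\varepsilon\to0$, and it satisfies conditions 1 and 2 from the vertex. They obey \eqref{occ} with a constant independent of $\varepsilon$. The functional in \eqref{occ} is lower semicontinuous, so $\PP^0$ obeys \eqref{occ} too. Since $I(\delta)\to0$ as $\delta\to0$, condition 3 holds. As shown above, the problem is then well posed and the family is strong Markov.

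\emph{The remaining properties.} If a sequence of starting points converges to $z$, then Lemma \ref{lem:compact} and \eqref{occ} show in the same way that the corresponding solutions are tight and that every limit point is a solution from $z$. By uniqueness they converge to $\PP^z$.

Finally, let $b$ be bounded near the vertex. By Lemma \ref{lem:ito}, condition 3 and L\'evy's theorem, $W=\int a^{-1/2}(Z)\,dM$ is a Brownian motion. Define $X$ as in the statement and put $Y=Z-X$. If $Z\ne0$ on $[s,t]$, then \eqref{ito} gives $Y(t)-Y(s)=\int_s^tv(Z)\,d\ell$, which lies in the required cone. Since the cone is closed, the conclusion persists when $Z\ne0$ only on $(s,t]$. In the remaining case the cone is $\R^2$.
\end{proof}

\section{Proof of Theorems \ref{thm:pucci} and \ref{thm:cont}}\label{sec:explicit}

In both theorems $\beta$ is bounded, so Theorem \ref{thm:exist} applies. Inequalities in this section are required only near the vertex.

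\begin{lem}\label{lem:lyapunov}
Let $U\in C^2(S_*)$ satisfy $U\asymp r^\gamma|\log r|^\nu$ near the vertex, where $\gamma>0$. If $LU\le0$ and $DU\le0$, then $q(r)\le Cr^\gamma|\log r|^\nu$. If $LU\ge0$ and $DU\ge0$, then $q(r)\ge cr^\gamma|\log r|^\nu$.
\end{lem}

\begin{proof}
Let the hypotheses hold for $r\le r_0<1$. In the first case, optional stopping gives $U(z_r)\ge q(r)\inf_{\Gamma_{r_0}}U$. In the second case, choose $m\ge1$ so that $U\le U(z_r)/2$ on $\Gamma_{e^{-m}r}$ for all small $r$. Optional stopping gives
\[
\tfrac12U(z_r)\le\Q^{z_r}(T_{r_0}<T_{e^{-m}r})\sup_{\Gamma_{r_0}}U .
\]
From $\Gamma_{r_0}$, the process reaches $\Gamma_1$ before $\Gamma_{r_0/e}$ with probability at least $c$. Lemma \ref{lem:compare} finishes the proof.
\end{proof}

\begin{lem}\label{lem:quadratic}
Let $\Phi=r^2\phi(\theta)$, with $\phi$ smooth and positive on $[0,\xi]$.
\begin{itemize}
\item[(a)] If $L\Phi\ge c>0$ and $D\Phi\ge0$, the problem is well posed.
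\item[(b)] If $L\Phi\le Cr$ and $D\Phi\le0$, there is no solution from the vertex.
\end{itemize}
\end{lem}

\begin{proof}
We have $\nabla\Phi\cdot a\nabla\Phi\asymp\Phi\asymp r^2$. In case (a), $U=\Phi^{1-\varepsilon}$ satisfies $LU\ge0$ and $DU\ge0$ for small $\varepsilon>0$. So $q(r)\ge cr^{2-2\varepsilon}$, and \eqref{test} holds. In case (b), $U=\Phi-N\Phi^{3/2}$ satisfies $LU\le Cr-cNr\le0$ and $DU\le0$ for large $N$. So $q(r)\le Cr^2$, and \eqref{test} fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pucci}]
Fix a sign, and let $G(t)=t\pm\arcsin(k\sin t)$. This function is odd, and
\[
G'(t)=1+s(t)>0,\qquad s(t)=\frac{\pm k\cos t}{\sqrt{1-k^2\sin^2t}} .
\]
Define $\eta(\theta)$ by $G(\eta(\theta))=G(\theta_1)-\alpha_\pm\theta$. Then $\eta(0)=\theta_1$, $\eta(\xi)=-\theta_2$ and $\eta'=-\alpha_\pm/(1+s)$, where $s=s(\eta)$. Put
\begin{equation}\label{Phi}
\Phi_\pm=r^2\phi(\theta),\qquad\phi(\theta)=\exp\Big(2\int_0^\theta\tan\eta\Big).
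\end{equation}
By \eqref{polar}, $D\Phi_\pm=0$ on both sides. In the polar frame $(e_r,e_\theta)$,
\[
\nabla^2\Phi_\pm=\begin{pmatrix}2\phi&\phi'\\ \phi'&2\phi+\phi''\end{pmatrix}
=2\phi\Big(\mathsf H_\pm+\frac{(2-\alpha_\pm)\sec^2\eta}{1+s}\,e_\theta\otimes e_\theta\Big),
\]
where
\[
\mathsf H_\pm=\begin{pmatrix}1&\tan\eta\\ \tan\eta&\frac{2s}{1+s}\sec^2\eta-1\end{pmatrix}.
\]
Let $d_\pm$ be the difference between the larger and the smaller eigenvalue of $\mathsf H_\pm$. Using $1+s^2\tan^2\eta=(1-k^2\sin^2\eta)^{-1}$, we find
\[
d_\pm^2=(\tr\mathsf H_\pm-2)^2+4\tan^2\eta=\frac{4\sec^2\eta}{(1+s)^2(1-k^2\sin^2\eta)},\qquad
\tr\mathsf H_\pm=\frac{2s\sec^2\eta}{1+s}=\pm kd_\pm .
\]

Any $a\in\mathcal E_k$ is at each point a positive multiple of $\Id+N$, where $N$ is symmetric and traceless and $\|N\|\le k$. For such $N$ we have $|\tr(N\mathsf H_\pm)|\le kd_\pm$. Hence
\[
\tr(a\mathsf H_+)\ge0\ge\tr(a\mathsf H_-)\qquad\text{for all }a\in\mathcal E_k .
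\]
Moreover, the fields $a_\pm=\Id\mp k\,(2\mathsf H_\pm-(\tr\mathsf H_\pm)\Id)/d_\pm$, extended by $\Id$ at the vertex, belong to $\mathcal E_k$ and satisfy $\tr(a_\pm\mathsf H_\pm)=0$.

Note that $b\cdot\nabla\Phi_\pm=O(r)$. If $\alpha_+<2$, then Lemma \ref{lem:quadratic}(a) applies to $\Phi_+$ for every $a\in\mathcal E_k$. If $\alpha_+\ge2$, then Lemma \ref{lem:quadratic}(b) applies to $\Phi_+$ for $a=a_+$. This proves statement 1. Likewise, if $\alpha_-\ge2$, then (b) applies to $\Phi_-$ for every $a\in\mathcal E_k$, and if $\alpha_-<2$, then (a) applies to $\Phi_-$ for $a=a_-$. This proves statement 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
Construct $\Phi$ as in \eqref{Phi}, with $k=0$ and with angles $\theta_1',\theta_2'$ whose parameter is $\alpha'=(\theta_1'+\theta_2')/\xi$. Then
\[
L\Phi=(2-\alpha')\phi\sec^2\eta+O(\omega(r)),\qquad rD\Phi=2\Phi\,(\tan\theta_i'-\tan\vartheta)\ \text{ on }\partial S_i .
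\]
If $\alpha<2$, choose $\theta_i'>\theta_i$ with $\alpha'<2$ and apply Lemma \ref{lem:quadratic}(a). If $\alpha>2$, choose $\theta_i'<\theta_i$ with $\alpha'>2$ and apply Lemma \ref{lem:quadratic}(b).

Now let $\alpha=2$. Put $\eta=\theta_1-2\theta$ and $\Phi=r^2\cos\eta$, which is a harmonic quadratic polynomial and is positive on $S_*$. Suppose that $\omega(r)=o(1/|x|)$. For a small $\varepsilon>0$, define
\[
y=\tfrac12\log\Phi-\frac{\varepsilon}{|x|}\,\psi(\theta).
\]
By \eqref{polar} and \eqref{psi}, near the vertex we have $rDy\le-2\Lambda\varepsilon/|x|+o(1/|x|)\le0$, and
\[
2r^2Ly=-2\sec^2\eta+O(\varepsilon/|x|),\qquad r^2\,\nabla y\cdot a\nabla y=\sec^2\eta+O(\varepsilon/|x|).
\]
The implied constants do not depend on $\varepsilon$. The function $F(y)=-ye^{2y}$ satisfies $F'>0$ and $0<F''/F'\le2-1/|y|$ for $y<-1$. Since $y-x$ is bounded, $U=F(y)$ satisfies
\[
\frac{2r^2LU}{F'(y)}\le-\frac{\sec^2\eta}{|y|}+\frac{C\varepsilon}{|x|}\le0
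\]
if $\varepsilon$ is small enough. Also $DU\le0$. By Lemma \ref{lem:lyapunov}, $q(r)\le Cr^2|\log r|$, so \eqref{test} fails. This completes the proof of statement 2.

For statement 3, let $c_0=\min_{[0,\xi]}\cos\eta>0$. The constant matrix $\nabla^2\Phi$ has eigenvalues $\pm2$. Define
\[
a(z)=\Id+\min\Big\{\frac1{c_0\log(1/r)},\frac14\Big\}\nabla^2\Phi,\qquad0<r<1,
\]
with $a(0)=\Id$ and $a=\Id+\frac14\nabla^2\Phi$ for $r\ge1$. This field is continuous and uniformly elliptic. Near the vertex, $L\Phi=4/(c_0|x|)$, $D\Phi=0$ and $\nabla\Phi\cdot a\nabla\Phi=(4+o(1))r^2$. For $F(t)=t\log^2t$, we have $F'(\Phi)>0$ and $F''(\Phi)/F'(\Phi)=-(1+o(1))/(\Phi|x|)$. Hence $U=F(\Phi)$ satisfies $DU=0$ and
\[
\frac{LU}{F'(\Phi)}\ge\frac{4-(2+o(1))}{c_0|x|}\ge0 .
\]
By Lemma \ref{lem:lyapunov}, $q(r)\ge cr^2\log^2r$, so \eqref{test} holds.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:flat}]
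Let $\varphi$ be a smooth probability density supported in $[-1,1]$. Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to 1 near zero and to 0 on $[1,\infty)$. For a compactly supported Lipschitz function $\gamma$ on $\R$ and $0<\delta<\min(1,\xi/2)$, put
\[
p_{\gamma,\delta}(x,\theta)=\chi(\theta/\delta)\,\theta\int\gamma(x+\theta s)\varphi(s)\,ds .
\]
The derivatives of $\theta\int\gamma(x+\theta s)\varphi(s)\,ds$ in $x$ and in $\theta$ are
\[
-\int\gamma(x+\theta s)\varphi'(s)\,ds\qquad\text{and}\qquad-\int\gamma(x+\theta s)\,s\varphi'(s)\,ds .
\]
So $p_{\gamma,\delta}$ has a Lipschitz gradient and is smooth for $\theta>0$. At $\theta=0$ it vanishes and its $\theta$-derivative is $\gamma$. Moreover $|p_{\gamma,\delta}|+|\partial_xp_{\gamma,\delta}|\le C_\gamma\delta$.

Use a partition of unity in $x$ to write $\tan\vartheta$ on $\partial S_1$ as a locally finite sum of such functions $\gamma$. Do the same on $\partial S_2$, with $\xi-\theta$ in place of $\theta$. Add the corresponding functions $p_{\gamma,\delta}$, choosing each $\delta$ so small that the sum $p$ satisfies $|p|+|\partial_xp|\le1/2$. Then $p\in\mathcal C$, and by \eqref{polar} we have $D(x+p)=0$ on both sides.

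The map $(x,\theta)\mapsto(x+p,\theta)$ is a bijection of the strip $\R\times[0,\xi]$. It and its inverse have locally Lipschitz derivatives and are smooth in the interior. In complex notation, set $\Psi=\exp(x+p+i\pi\theta/\xi)$ and $\Psi(0)=0$. On both sides $D\Psi=i\pi|\Psi|/(\xi r)$, as required.
\end{proof}

\end{document}
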